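\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Minimal origamis with one cylinder in many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aougab, Menasco and Nieland constructed roughly $(g-2)!$ origamis of genus $g$ with $2g-1$ squares, one horizontal cylinder and one vertical cylinder. For large $g$ we construct $((2g)!)^{1-o(1)}$ such origamis with one cylinder in every rational direction of height at most $g^{1/200}$. The exponent in the count is optimal, and no such origami exists if the height is raised to $g$. For any $r$ directions of height at most $c(\log g)^{1/12}$, including the horizontal and the vertical, we show that the number is asymptotic to $2^{r-1}(2g-2)!/(2g-1)^r$. This formula extends uniformly to all strata and to prescribed cylinder decompositions.
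\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S_g$ is a closed oriented surface of genus $g$ and $\Mod^{\pm}(S_g)$ is its extended mapping class group. Two simple closed curves $\alpha,\beta$ in minimal position form a \emph{filling pair} if they cut $S_g$ into disks. They must then cross at least $2g-1$ times. A filling pair with exactly $2g-1$ crossings, all of the same sign, is a \emph{minimal origami pair}.

Aougab and Huang \cite{AH} found exponentially many orbits of filling pairs with $2g-1$ crossings. Aougab, Menasco and Nieland \cite{AMN} then constructed $(g-2)!$ orbits of minimal origami pairs for odd $g\ge3$, and $(g-5)(g-3)!$ for even $g>2$. Chang and Menasco \cite{CM} gave a geometric construction of such pairs, and Chang \cite{Ch} proved an upper bound asymptotic to $e^{-2}(g-1)(2g-2)!$. The related counts of minimally intersecting filling systems, in which curves may cross themselves, are studied by Mondal \cite{Mo}.

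We improve the theorem of \cite{AMN} by producing many more pairs, each with a much stronger property. Orient $\alpha$ and $\beta$. For coprime integers $p,q$, let $\gamma_{p,q}$ be the multicurve obtained from $p$ parallel copies of $\alpha$ and $q$ parallel copies of $\beta$ by smoothing every crossing according to the orientations. A negative coefficient reverses the orientation. We call $\pm(p,q)$ a \emph{direction} and $|p|+|q|$ its \emph{height}. The multicurves of height $1$ are $\alpha$ and $\beta$. The others need not be connected.

\begin{theorem}\label{main}
For all sufficiently large $g$, there are at least
\[
(2g)!\,\exp(-g^{9/10})
\]
$\Mod^{\pm}(S_g)$-orbits of minimal origami pairs for which every $\gamma_{p,q}$ of height at most $g^{1/200}$ is a single simple closed curve.
\end{theorem}

Any two of these curves with $|pq'-p'q|=1$ again form a minimal origami pair. There are at most $(2g-2)!$ orbits of minimal origami pairs altogether, and none has the stated property up to height $g$ (Remark \ref{limits}). So the count is optimal up to a subexponential factor, and the height is optimal up to the value of its exponent.

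\subsection{Square-tiled surfaces}

An \emph{origami} is a finite cover of the square torus branched over at most one point. A minimal origami pair consists of the horizontal and vertical core curves of a \emph{minimal origami}. This is an origami in the stratum $\mathcal H(2g-2)$ with $2g-1$ squares, one horizontal cylinder and one vertical cylinder. The components of $\gamma_{p,q}$ are the cores of its cylinders in the direction $(p,q)$. Theorem \ref{main} therefore gives $((2g)!)^{1-o(1)}$ origamis that remain minimal under every matrix of $SL(2,\Z)$ whose entries have absolute value at most $\frac12g^{1/200}$.

For smaller heights we obtain the exact asymptotics.

\begin{theorem}\label{asymptotic}
There is an absolute constant $c>0$ with the following property. Let $\Theta$ be a set of $r$ directions, including the horizontal and the vertical, of height at most $H\le c(\log g)^{1/12}$. The number of minimal origamis of genus $g$ with one cylinder in every direction of $\Theta$ is
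\[
\frac{2^{r-1}(2g-2)!}{(2g-1)^r}\Bigl(1+O\bigl(g^{-c/H^4}\bigr)\Bigr),
\]
with an absolute implied constant. For fixed $\Theta$ the relative error is $O_\Theta(1/g)$.
\end{theorem}

This is a special case of an independence statement valid in every stratum. For an origami with $n$ squares, the cone angles at the vertices, divided by $2\pi$, form a partition of $n$. So do the degrees with which the components of $\gamma_{p,q}$ cover the $(p,q)$-curve of the torus. We identify partitions with conjugacy classes of the symmetric group $\Sigma_n$, and write $|\mu|$ for the cardinality of a class $\mu$. Let $\mathcal N(\mu,\nu)$ count the origamis with vertex partition $\mu$ and with partition $\nu_\theta$ in each direction $\theta\in\Theta$. Here origamis may be disconnected, and each is weighted by the reciprocal of the order of its group of deck transformations.

\begin{theorem}\label{general}
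There is an absolute constant $c>0$ with the following property. Let $\Theta$ be a set of $r\ge1$ directions of height at most $H$. Let $\mu$ be an even class of $\Sigma_n$ with at most $f$ fixed points, where $f\ge1$, and let each $\nu_\theta$ have at most $\ell$ cycles. If
\[
H^{12}\log(2\ell)\le c\log(n/f),
\]
then, with an absolute implied constant,
\[
\mathcal N(\mu,\nu)=|\mu|\prod_{\theta\in\Theta}\frac{|\nu_\theta|}{n!}\cdot\Bigl(2^{r-1}s(\nu)+O\bigl((f/n)^{c/H^4}\bigr)\Bigr).
\]
Here $s(\nu)$ is the number of $(x,y)\in\{\pm1\}^2$ such that $x^py^q=\sgn\nu_\theta$ for every $\theta=\pm(p,q)\in\Theta$. If $s(\nu)=0$, then $\mathcal N(\mu,\nu)=0$.
\end{theorem}

For example, fix $\Theta$ containing the horizontal and the vertical. Take any stratum $\mathcal H(m_1,\dots,m_j)$ with its least number of squares $n=\sum(m_i+1)$, so that $\mu=(m_1+1,\dots,m_j+1)$. Suppose that $n$ is odd, or that $p+q$ is odd throughout $\Theta$. Then the weighted number of origamis with one cylinder in every direction of $\Theta$ is asymptotic to $2^{r-1}|\mu|/n^r$, uniformly in the stratum. These origamis are automatically connected. In the remaining case there are none.

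The earlier work closest to ours concerns one or two directions. Delecroix, Goujard, Zograf and Zorich count origamis with one horizontal cylinder by means of characters \cite{DGZZ}. They also treat two directions when the genus is fixed and the number of squares grows \cite{DGZZ,DGZZ2}. Jeffreys \cite{J} constructs origamis with one horizontal and one vertical cylinder, using as few squares as possible, in every component of every stratum. The monodromy and spin parity of the examples of \cite{AMN} are studied in \cite{AFJM}. On the probabilistic side, Nica \cite{N} studied the short cycles of words in random permutations, and Hanany and Puder \cite{HP} and Cassidy \cite{Ca} bounded the expectations of stable characters at such words. To detect a single cycle we also need characters of exponentially large degree.

We do not determine the best exponent of the height in Theorem \ref{main}, and we do not address the conjecture of \cite{AMN} on the number of $SL(2,\Z)$-orbits. Our asymptotic formula covers a shorter range of heights than our construction, and we expect that this gap can be closed.

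\begin{conjecture}
For some $c>0$, the formula of Theorem \ref{asymptotic} holds with relative error $o(1)$ for all $H\le g^c$.
\end{conjecture}

\subsection{Outline}
Section 2 fixes notation and states the results we quote. Section 3 translates the problem into permutations and chooses convenient coordinates. Section 4 contains the construction proving Theorem \ref{main}. Section 5, which is independent of Section 4, proves Theorems \ref{asymptotic} and \ref{general}.

\section{Preliminaries}

We compose permutations, and concatenate loops, from right to left. We write $[a,b]=aba^{-1}b^{-1}$ and $[k]=\{1,\dots,k\}$, and $A_k$ is the alternating group. Expectations are over independent uniform permutations. The letter $C$ and all implied constants are absolute unless stated otherwise.

Besides the standard character theory of $\Sigma_n$, we use four results.

\begin{enumerate}
\item[(F1)] If $m\le n$ is odd, an $m$-cycle in $\Sigma_n$ is a product of two $n$-cycles in exactly $2(n-1)!/(m+1)$ ways (Boccara \cite{Bo}).
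\item[(F2)] Two sequences with periods $m$ and $m'$ that agree in $m+m'$ consecutive places are equal (Fine and Wilf \cite{FW}).
\item[(F3)] For $k\ge5$, every element of $A_k$ is a commutator in $A_k$ (Ore \cite{O}).
\item[(F4)] If $\sigma\in\Sigma_n$ has at most $f$ fixed points, $f\ge1$, and $n/f$ exceeds an absolute constant, then every irreducible character satisfies
\[
|\chi(\sigma)|\le\chi(1)^{1-\frac{\log(n/f)}{4\log n}}.
\]
\end{enumerate}

The last statement follows from Teyssier and Th\'evenin's sharpening \cite[Theorem 1.6 and Example 1.4(c)]{TT} of the bound of Larsen and Shalev \cite{LS}. They obtain the exponent $(1+\frac{C}{\log n})(1-\frac{\log(n/f)}{2\log n})$ for all $n\ge2$, which gives (F4) once $\log(n/f)\ge4C$.

\section{Cylinders as permutations}

Label the squares of an origami by $[n]$. Let $a$ send each square to its right neighbor and $b$ send it to its upper neighbor. Origamis correspond to pairs $(a,b)$ up to simultaneous conjugation, and deck transformations correspond to permutations commuting with both. The vertex partition is the cycle type of $[a,b]$. An origami with one vertex is connected and has genus $(n+1)/2$.

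For $\theta=\pm(p,q)$, a closed line of direction $\theta$ on the punctured torus spells a word $w_\theta$ in $a,b$, defined up to conjugation and inversion. The preimage of the line is $\gamma_\theta=\gamma_{p,q}$, and the partition in direction $\theta$ is the cycle type of $w_\theta(a,b)$. Hence
\begin{equation}\label{count}
\mathcal N(\mu,\nu)=\frac1{n!}\,\#\{(a,b):[a,b]\in\mu,\ w_\theta(a,b)\in\nu_\theta\text{ for all }\theta\in\Theta\}.
\end{equation}
Note also that
\begin{equation}\label{sign}
\sgn w_\theta(a,b)=(\sgn a)^p(\sgn b)^q.
\end{equation}

Minimal origamis are those for which $a$, $b$ and $[a,b]$ are $n$-cycles, with $n=2g-1$. A minimal origami pair determines its origami once the two curves are ordered and oriented. Thus each $\Mod^\pm(S_g)$-orbit of pairs comes from at least one and at most eight minimal origamis.

\begin{remark}\label{limits}
Fixing $a$ shows that there are at most $(2g-2)!$ minimal origamis. Moreover, since $a$ is an $n$-cycle, $a^jb$ has a fixed point for some $|j|\le g-1$. For $g\ge2$, the multicurve $\gamma_{j,1}$ is then disconnected, and its height is at most $g$.
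\end{remark}

\begin{lemma}\label{rigid}
A minimal origami has no nontrivial deck transformation.
\end{lemma}

\begin{proof}
A deck transformation $z$ commutes with $a$, so it is a power of $a$. If its order is $e$, its centralizer is $(\Z/e)\wr\Sigma_{n/e}$, and this group contains $a$ and $b$. Summing coordinates is a homomorphism to $\Z/e$ which sends every $n$-cycle to a generator. It also kills the $n$-cycle $[a,b]$, so $e=1$.
\end{proof}

The group $SL(2,\Z)$ permutes the origamis with $n$ squares. It preserves vertex partitions and deck groups, and a matrix $M$ carries the partition in direction $\theta$ to the partition in direction $M\theta$. We may therefore replace $\Theta$ by $M\Theta$ in any count.

\begin{lemma}\label{basis}
Let $\Theta$ be a set of directions of height at most $H$. Then $|\Theta|\le2H^2$. After applying a matrix in $SL(2,\Z)$, its elements have representatives $(p_\theta,q_\theta)$ such that
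\[
p_\theta+3\le q_\theta\le2p_\theta-3,\qquad p_\theta+q_\theta\le32H^2,
\]
and $p_\theta\notin\{p_{\theta'},2p_{\theta'}\}$ whenever $\theta\ne\theta'$.
\end{lemma}

\begin{proof}
There are $2H(H+1)$ nonzero integer vectors of height at most $H$, which gives the first claim. Represent each direction by $(i,j)$ with $j>0$, or by $(1,0)$, and put
\[
p=7i+(7H+5)j,\qquad q=11i+(11H+8)j.
\]
The determinant is $1$. Both $q-p=4i+(4H+3)j$ and $2p-q=3i+(3H+2)j$ are at least $3$, and $p+q\le(18H+13)H$. Finally, the linear form $p$ vanishes on no nonzero integer vector of height at most $3H$. For distinct primitive vectors $u,u'$ of height at most $H$, both $u-u'$ and $u-2u'$ are such vectors.
\end{proof}

From now on directions are written in these coordinates, and $J=64H^2$. Our lines travel up and to the right, so $w_\theta$ is a positive word with $p_\theta$ letters $a$ and $q_\theta$ letters $b$.

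\section{The main construction}

We start with a one-vertex origami that has few cylinders in each direction of $\Theta$. We insert chains of two-square tori into some of its edges, and then reglue the chains to one another. The regluing leaves the vertex intact. With long enough chains, it can reconnect the lines of each direction independently of the other directions.

\subsection{Links and chains}

For $\theta=(p,q)$, draw $\gamma_\theta$ so that it crosses each horizontal edge at the points $(s+\frac12)/q$, for $s\in\Omega_\theta=\{0,\dots,q-1\}$. It then avoids the vertices. Let $\Omega$ be the disjoint union of the $\Omega_\theta$, so that $|\Omega|=O(H^4)$.

Take a horizontal cylinder made of two squares $L$ and $R$, and call the bottom of $L$ its \emph{entry}. There are two ways to make it a \emph{link}.
\begin{enumerate}
\item In the link $G_0$, glue the top of $R$ to the bottom of $R$. The \emph{exit} is the top of $L$.
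\item In the link $G_1$, glue the top of $L$ to the bottom of $R$. The exit is the top of $R$.
\end{enumerate}
Each link is a torus with two vertices, slit along an edge joining them. To \emph{insert} a link, cut an origami along a horizontal edge, then glue the square below the cut to the entry and the square above it to the exit. This adds an angle $2\pi$ at each end of the edge and does not change the number of vertices. Inserting $G_0$ changes the signs of both $a$ and $b$. Inserting $G_1$ changes only the sign of $a$.

A strand of $\gamma_\theta$ entering $G_\delta$ at $s$ leaves it at $\phi_\delta(s)$, where $\phi_\delta$ is the first return map to $\{0,\dots,q-1\}$ of the translation by $p+\delta q$ on $\Z/2q$. This translation has one orbit if $p+\delta q$ is odd. Otherwise its orbits are the even and the odd residues. In either case every orbit meets $\{0,\dots,q-1\}$, so no component of $\gamma_\theta$ lies inside a link. Since $p$ or $p+q$ is odd,
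\begin{equation}\label{transitive}
\text{at least one of $\phi_0,\phi_1$ is transitive on $\Omega_\theta$.}
\end{equation}

Call the right side of $L$ the \emph{middle edge}. Since $p<q$, a strand entering $G_0$ at $s$ crosses the middle edge once if $s\ge q-p$, and otherwise misses it. Let $U\subset\Omega$ consist of the positions of the first kind, over all directions. Regard $\phi_0$ as a permutation of $\Omega$, and put $U_j=\phi_0^{-j}(U)$.

A \emph{chain} consists of $N$ copies of $G_0$, numbered $0,\dots,N-1$, with each exit glued to the next entry. Suppose that an origami contains $k$ chains, and let $v_0,\dots,v_{N-1}\in A_k$. For each $j$, reglue the middle edges of the $j$th links so that the square $L$ of chain $i$ is followed on the right by the square $R$ of chain $v_j(i)$.

For $W\subset\Omega$ and $v\in A_k$, let $v^W\in A_k^\Omega$ be the function equal to $v$ on $W$ and to the identity elsewhere. Set
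\begin{equation}\label{holonomy}
\xi=v_{N-1}^{U_{N-1}}\cdots v_1^{U_1}v_0^{U_0}\in A_k^\Omega.
\end{equation}

\begin{lemma}\label{reglue}
Regluing does not change the number of vertices. Afterwards, a strand entering chain $i$ at $\omega\in\Omega$ leaves chain $\xi(\omega)(i)$ at $\phi_0^N(\omega)$, and no component of any $\gamma_\theta$ meets the chains without crossing the entry of a chain.
\end{lemma}

\begin{proof}
Follow a small loop around a vertex as it enters the lower right corner of a square $L$ from below. It crosses the middle edge into some square $R$, passes through the bottom of $R$ to the top of the same square, and crosses the same middle edge back into $L$. It then leaves through the top of $L$, exactly as before the regluing. These passages account for all corners adjacent to middle edges, which proves the first claim.

If we forget which chain a strand occupies, its path through the links is unchanged. It changes chain, by $v_j$, exactly when it crosses a middle edge of a $j$th link. This happens when $\omega\in U_j$, and the remaining claims follow.
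\end{proof}

\subsection{Example}
For $(p,q)=(7,11)$ we have
\[
\phi_0=(0,7,6,5,4,3,10,2,9,1,8),\qquad \phi_1=(0,10,6,2,8,4)(1,7,3,9,5),
\]
and $U\cap\Omega_\theta=\{4,\dots,10\}$. With $N=7$, the strands entering at $0$ and at $3$ are permuted by
\[
\xi(0)=v_6v_4v_3v_2v_1,\qquad \xi(3)=v_5v_3v_1.
\]
These two permutations can be prescribed independently. We next show that all of $\xi$ can be prescribed, with $N$ polynomial in $H$.

\subsection{Controlling the strands}

The \emph{itinerary} of $\omega\in\Omega$ is the sequence $(1_{U_j}(\omega))_{j\in\Z}$.

\begin{lemma}\label{itinerary}
On any given interval of $J$ consecutive indices, the itineraries of the points of $\Omega$ are nonzero and pairwise distinct.
\end{lemma}

\begin{proof}
The itineraries have periods at most $J/2$. By (F2), it suffices to prove the claim for the full sequences.

Let $s\in\Omega_\theta$, with $\theta=(p,q)$. The $\phi_0$-orbit of $s$ lists, in order and modulo $2q$, the integers of $s+p\Z$ lying in the blocks $[2qm,2qm+q)$, $m\in\Z$. Let $I=\{0,\dots,q-p-1\}\subset\Z/p$. Since $p<q<2p$, block $m$ contributes $01$ to the itinerary if $s-2qm\in I$, and contributes $1$ otherwise. So the itinerary is nonzero, and it determines the set
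\[
Z=\{m\in\Z:s-2qm\in I\}.
\]
It also determines whether $s\ge p$, since this holds exactly when the term of index $-1$ is $0$.

As $m$ varies, $s-2qm$ runs through a coset of the subgroup generated by $2$ in $\Z/p$. This coset has $p/\gcd(p,2)$ elements. Because $3\le|I|\le p-3$, the set $I$ meets it in a nonempty proper arc, and no nontrivial rotation preserves such an arc. Hence the least period of $Z$ is $p/\gcd(p,2)$. By Lemma \ref{basis}, this number determines $\theta$.

If $p$ is even, then $|I|$ is odd, so the two cosets meet $I$ in different numbers of points. The density of $Z$ therefore determines the coset. Within the coset, $Z$ determines $s$ modulo $p$, again because the arc has no rotational symmetry. Thus the itinerary determines $s$.
\end{proof}

The next proof uses commutators to intersect sets, as in the work of Maurer and Rhodes \cite{MR} and Barrington \cite{Bar}. The factors in \eqref{holonomy} must occur in a fixed order. We handle this by a spectral argument, in the spirit of Babai's bound for directed diameters \cite{Bab}.

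\begin{proposition}\label{control}
There is $N=O(H^{28})$ such that, for every $k$ divisible by $8$, every element of $A_k^\Omega$ has the form \eqref{holonomy}.
\end{proposition}

\begin{proof}
First let $k=8$. Put $\mathcal G=A_8^\Omega$, and let $F_j$ be the subgroup $\{v^{U_j}:v\in A_8\}$. Consider any $J$ consecutive subgroups, which we number $F_1,\dots,F_J$. We claim that every element of $\mathcal G$ is a product of at most $\Delta=20J^2|\Omega|$ elements of their union.

We use (F3) and the identity
\[
[u^W,v^{W'}]=[u,v]^{W\cap W'}.
\]
Fix $\omega$, and choose $h\in[J]$ with $\omega\in U_h$. For $i\in[J]$, let $W_i$ be whichever of $U_h\cap U_i$ and $U_h\setminus U_i$ contains $\omega$. Each $v^{W_i}$ is a product of at most five elements of the union. By Lemma \ref{itinerary}, $\bigcap_iW_i=\{\omega\}$. Taking intersections along a balanced binary tree expresses $v^{\{\omega\}}$ as a product of at most $5\cdot4^{\lceil\log_2J\rceil}\le20J^2$ elements. The claim follows.

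Let $\Pi_j$ be the orthogonal projection of $\ell^2(\mathcal G)$ that averages over left translation by $F_j$. Let $\psi$ be a unit vector orthogonal to the constants. Put $\psi_0=\psi$ and $\psi_i=\Pi_i\psi_{i-1}$, and set
\[
\delta=1-\|\psi_J\|^2=\sum_{i=1}^J\|\psi_i-\psi_{i-1}\|^2.
\]
Then $\|\psi-\psi_i\|\le\sqrt{J\delta}$, and $\psi_i$ is $F_i$-invariant. So every element of $F_i$ moves $\psi$ by at most $2\sqrt{J\delta}$, and every element of $\mathcal G$ moves it by at most $2\Delta\sqrt{J\delta}$. The translates of $\psi$ average to zero, so $1\le2\Delta\sqrt{J\delta}$. Hence any $J$ consecutive projections have a product of norm at most $\exp(-1/(8J\Delta^2))$ on the complement of the constants.

It follows that for some
\[
N_0=O(J^2\Delta^2\log|\mathcal G|)=O(H^{24}),
\]
any $N_0$ consecutive projections have a product of norm less than $1/|\mathcal G|$ on that complement. Applied to the point mass at the identity, this product gives a function that differs from $1/|\mathcal G|$ by less than $1/|\mathcal G|$ everywhere. The function is therefore positive, which means that
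\begin{equation}\label{onto}
F_{j+N_0-1}\cdots F_{j+1}F_j=\mathcal G\qquad\text{for every }j.
\end{equation}

Now let $k$ be any multiple of $8$. Call $B\le A_k$ a \emph{block subgroup} if it is the product of the alternating groups on the parts of a partition of $[k]$ into sets of size $8$. Applying \eqref{onto} in each part shows that any $N_0$ consecutive factors of \eqref{holonomy} realize every element of $B^\Omega$.

Every even involution lies in a block subgroup, as does every even permutation moving at most four points. Any element of $A_k$ is a product $\iota_1\iota_2$ with $\iota_1^2=\iota_2^2=1$, and the two factors have the same sign. If they are odd, choose a transposition $t_i$ occurring in $\iota_i$ and write the product as $(\iota_1t_1)(t_1t_2)(t_2\iota_2)$. So every element of $A_k$ is a product of three elements of block subgroups. Treating one point of $\Omega$ at a time, we may take $N=3|\Omega|N_0$.
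\end{proof}

\subsection{Joining the cylinders}

For a finite set $W$, let $\xi\in A_k^W$ act on $W\times[k]$ by $(\omega,i)\mapsto(\omega,\xi(\omega)(i))$. Given a permutation $\pi$ of $W\times[k]$, form a graph $\Gamma(\pi)$ on $W$ by joining two distinct points if $\pi$ sends at least two elements of the fiber over one of them into the fiber over the other.

\begin{lemma}\label{join}
If $\pi$ has an odd number of cycles and $\Gamma(\pi)$ is connected, then $\pi\xi$ is a single cycle for some $\xi\in A_k^W$.
\end{lemma}

\begin{proof}
We induct on $|W|$. If $|W|=1$, choose $\xi\in\Sigma_k$ so that $\pi\xi$ is a $k$-cycle. Then $\xi$ is even, since $\pi$ has an odd number of cycles.

Otherwise, choose a vertex whose removal leaves $\Gamma(\pi)$ connected, and let $F$ be its fiber. As many points enter $F$ under $\pi$ as leave it, so at least two points leave it. Using transpositions of $F$, merge each cycle contained in $F$ with a cycle that meets both $F$ and its complement. This gives a permutation $\xi_F$ of $F$ such that $\pi\xi_F$ has no cycle inside $F$. If $\xi_F$ is odd, multiply it on the right by the transposition of two points of $F$ which $\pi\xi_F$ sends out of $F$. This creates no cycle inside $F$, so we may assume that $\xi_F$ is even.

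Let $\pi'$ be the first return map of $\pi\xi_F$ to the complement of $F$. It has an odd number of cycles. Its graph contains all edges of $\Gamma(\pi)$ that avoid the removed vertex, so it is connected. By induction some $\pi'\xi'$ is a single cycle. This is the first return map of $\pi\xi_F\xi'$, which has no cycle inside $F$. Hence $\pi\xi_F\xi'$ is a single cycle.
\end{proof}

\begin{proposition}\label{repair}
Let $N$ be as in Proposition \ref{control}, let $8\mid k$, and let $n_0\ge k$ be odd. Let $(a,b)$ be an origami with $n_0$ squares such that $a$ and $[a,b]$ are $n_0$-cycles. Suppose that the multicurves $\gamma_\theta$, $\theta\in\Theta$, have at most $k-7$ components in total. By cutting at most $k$ horizontal edges and adding exactly $2kN+12$ squares, one can obtain a one-vertex origami in which every $\gamma_\theta$, $\theta\in\Theta$, is connected.
\end{proposition}

\begin{proof}
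Choose $k-7$ distinct horizontal edges so that every component of every $\gamma_\theta$ crosses one of them, and insert a chain in each. In one further edge insert, in series,
\begin{equation}\label{series}
\mathsf C,\ \mathsf C,\ G_0,\ \mathsf C,\ G_1,\ \mathsf C,\ \mathsf C,\ G_0,\ \mathsf C,\ G_1,\ \mathsf C,
\end{equation}
where $\mathsf C$ denotes a chain. Follow these by $G_0,G_0$ if $b$ is even, and by $G_0,G_1$ if $b$ is odd. We have used $k$ chains and six other links. The new origami has one vertex and an odd number of squares, and both of its permutations are even. By \eqref{sign}, every $\gamma_\theta$ has an odd number of components.

The points where $\gamma_\theta$ crosses the entries of the chains form the set $\Omega_\theta\times[k]$. Let $\pi_\theta$ be the first return map of $\gamma_\theta$ to this set. Every component meets the set, so $\pi_\theta$ has an odd number of cycles. Each of the maps $\phi_0^N$, $\phi_0^{N+1}$ and $\phi_1\phi_0^N$ occurs twice as the passage from the entry of one chain in \eqref{series} to the entry of the next. Therefore every component of $\Gamma(\pi_\theta)$ is invariant under these three maps, and hence under $\phi_0$ and $\phi_1$. By \eqref{transitive}, $\Gamma(\pi_\theta)$ is connected.

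Lemma \ref{join} gives $\xi_\theta\in A_k^{\Omega_\theta}$ such that $\pi_\theta\xi_\theta$ is a single cycle. By Proposition \ref{control}, one regluing realizes all the $\xi_\theta$ at once. By Lemma \ref{reglue}, the result has one vertex, and the components of its multicurve $\gamma_\theta$ correspond to the cycles of $\pi_\theta\xi_\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $n=2g-1$ be large and let $H=\lfloor g^{1/200}\rfloor$. Let $\Theta$ consist of all directions of height at most $H$, transformed by Lemma \ref{basis}. Put $m=32H^2$, which bounds the length of each $w_\theta$. Let $k$ be the least multiple of $8$ with $k-7\ge4|\Theta|m^2n^{2/3}$, and put $n_0=n-2kN-12$. Then $n_0$ is odd, and
\[
k=O(H^6n^{2/3}),\qquad n-n_0=O(H^{34}n^{2/3})=O(g^{0.84}).
\]
We show that many pairs $(a,b)\in\Sigma_{n_0}^2$ satisfy the hypotheses of Proposition \ref{repair}.

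Write $[a,b]=a\cdot ba^{-1}b^{-1}$. When $a$ is an $n_0$-cycle, each $n_0$-cycle equals $ba^{-1}b^{-1}$ for exactly $n_0$ choices of $b$. By (F1), the probability that $a$ and $[a,b]$ are both $n_0$-cycles is therefore $2/(n_0(n_0+1))$.

Next let $a,b$ be uniform, with no conditioning, and fix $\theta$ and $j\le n_0^{1/3}$. Reveal the trajectory of a point under $w_\theta^j$ one letter at a time. Until the first repeated point, every step reveals a new value of $a$ or $b$. So the probability of a repetition is at most $(jm)^2/(n_0-jm)\le2(jm)^2/n_0$. The expected number of $j$-cycles of $w_\theta$ is thus at most $2jm^2$. There are at most $n_0^{2/3}$ cycles longer than $n_0^{1/3}$, so the expected number of cycles is at most $3m^2n^{2/3}$.

Multiplying $a$ or $b$ by a transposition changes the number of cycles of $w_\theta$ by at most $m$. The martingale obtained by revealing the $2n_0$ values of $a$ and $b$ therefore has increments bounded by $m$. By Azuma's inequality, $w_\theta$ has more than $4m^2n^{2/3}$ cycles with probability at most $\exp(-n^{1/3}/4)$. The proportion of pairs to which Proposition \ref{repair} applies is at least
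\[
\frac{2}{n_0(n_0+1)}-|\Theta|\exp(-n^{1/3}/4)\ge\frac1{n^2}.
\]

Apply the proposition to each such pair, labeling the new squares $n_0+1,\dots,n$. The labeled result determines $a$ and all but at most $k$ values of $b$, so it arises from at most $k!$ pairs. Each origami has at most $n!$ labelings. The number of distinct origamis obtained is at least
\[
\frac{(n_0!)^2}{n^2\,k!\,n!}\ge n!\,n^{-2(n-n_0)-k-2}=n!\exp\bigl(-O(g^{0.84}\log g)\bigr).
\]
Undo the change of coordinates. These origamis then have one vertex, and every $\gamma_{p,q}$ of height at most $H$ is connected. In particular they are minimal. Dividing by eight proves the theorem. \qed

\section{Counting in every stratum}

All representations of $\Sigma_n$ below are real and orthogonal. The indicator function of a class $\mu$ is $\frac{|\mu|}{n!}\sum_\chi\chi(\mu)\chi$. So \eqref{count} becomes
\begin{equation}\label{fourier}
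\mathcal N(\mu,\nu)=|\mu|\prod_\theta\frac{|\nu_\theta|}{n!}\cdot\sum_{\boldsymbol\chi}\chi_0(\mu)\prod_\theta\chi_\theta(\nu_\theta)\,\Phi(\boldsymbol\chi),
\end{equation}
where $\boldsymbol\chi=(\chi_0,(\chi_\theta)_{\theta\in\Theta})$ runs over tuples of irreducible characters and
\[
\Phi(\boldsymbol\chi)=\E\Bigl[\chi_0([a,b])\prod_\theta\chi_\theta(w_\theta(a,b))\Bigr].
\]
We prove two bounds for $\Phi$. One saves a factor $\chi_0(1)$, and the other saves a power of $\max_\theta\chi_\theta(1)$. Both lose a factor governed by tensor product multiplicities, which we estimate first.

\subsection{Thin characters}

In this subsection $n$ exceeds a suitable absolute constant. The \emph{thickness} of an irreducible character is the number of diagonal boxes in its Young diagram. For an integer $t\ge1$, let $\mathcal I_t$ be the set of irreducible characters of degree at most $n^t$.

\begin{lemma}\label{characters}
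Let $\chi\in\mathcal I_t$ have thickness $\delta$, and let $\sigma$ have at most $j$ cycles.
\begin{enumerate}
\item All but at most $3t^2$ boxes of the diagram of $\chi$ lie in one row or in one column. In particular $|\mathcal I_t|\le C^t$.
\item $|\chi(\sigma)|$ depends only on the numbers of cycles of $\sigma$ of each length up to $3t^2$.
\item $|\chi(\sigma)|\le(2\delta)^j$, and $\chi(\sigma)=0$ if $\delta>j$.
\item $|\chi(\sigma)|\le(2j)^{3t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transposing the diagram does not affect $|\chi|$. So assume that the first row is at least as long as the first column, and let $\kappa$ be the number of boxes outside it.

Suppose $\kappa\le\sqrt n$. Placing $1,\dots,\kappa$ in the first row and any $\kappa$ of the remaining numbers in the other rows gives $\chi(1)\ge\binom{n-\kappa}{\kappa}\ge n^{\kappa/3}$. Thus $\kappa\le3t$.

In general, a box $(x,y)$ with $x,y\ge2$ has $x+y-1\le xy/2+1\le n/2+1$. So the diagram has at most $\max(n-\kappa,n/2+1)$ antidiagonals. Filling these successively, each in any order, gives $\chi(1)\ge2^{\min(\kappa,n/2-1)}\ge2^{\kappa/3}$. If $\kappa>\sqrt n$, then $\sqrt n<\kappa\le3t\log_2n$, which forces $t\ge n^{1/3}$ and $\kappa\le3t^2$. Since an integer $i$ has at most $e^{C\sqrt i}$ partitions, (1) follows.

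By the Jacobi--Trudi formula, $\chi$ is an integer combination of permutation characters on tuples of disjoint subsets of total size at most $\kappa$. This proves (2).

For (3), use the Murnaghan--Nakayama rule. A border strip contains at most one diagonal box, which gives the vanishing. Removable strips of a given size correspond to boxes with that hook length. There is at most one such box in each of the first $\delta$ rows and the first $\delta$ columns, and these cover the diagram. So each step of the rule offers at most $2\delta$ choices.

For (4), a border strip tableau of given content is determined by its entries outside the first row. Hence $|\chi(\sigma)|\le j^\kappa$, which suffices when $\kappa\le3t$. Otherwise $t\ge n^{1/3}$. If $j\le t$, then (3) gives the bound $(2j)^t$. If $j>t$, then $|\chi(\sigma)|\le n^t\le j^{3t}$.
\end{proof}

\begin{lemma}\label{moments}
Let $\chi_0,\chi_1,\dots,\chi_m\in\mathcal I_t$, where $m\ge1$ and $\chi_1,\dots,\chi_m$ have thickness at most $\ell$. Then
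\[
\E\Bigl[\chi_0(\sigma)^2\prod_{i=1}^m|\chi_i(\sigma)|\Bigr]\le(2\ell)^{Cm^2t}.
\]
\end{lemma}

\begin{proof}
Let $j=j(\sigma)$ be the number of cycles of length at most $3t^2$. By Lemma \ref{characters}(2), we may merge all longer cycles and evaluate the integrand at a permutation with at most $j+1$ cycles. Put $j_0=6(m+2)t$. By part (3) and $\E\chi_0^2=1$, the permutations with $j\le j_0$ contribute at most $(2\ell)^{m(j_0+1)}$.

For $j>j_0$, part (4) bounds the integrand by $(2j+2)^{3t(m+2)}\le(2j+2)^{j/2}$. The expected number of sets of $j$ distinct cycles of length at most $3t^2$ is at most $(\sum_{i\le3t^2}1/i)^j/j!$. Since $t\le j$, the remaining contribution is at most
\[
\sum_{j\ge1}\frac{(2j+2)^{j/2}\,(1+\log(3j^2))^j}{j!},
\]
and this series converges.
\end{proof}

\subsection{Two trace estimates}

Fix $\boldsymbol\chi$. Let $(\rho_0,V_0)$ afford $\chi_0$, and write $d_0=\chi_0(1)$. Let $E=E_a\sqcup E_b$ be the set of letter positions in the cyclic words $w_\theta$, divided according to the letter. Thus $|E|\le64H^4$. Write $e+1$ for the position cyclically following $e$.

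A position is determined by the $J$ letters ending at it. Indeed, if two such strings agree, then the periodic sequences agree by (F2). The letter frequencies then show that the directions agree. The positions agree as well, because $\gcd(p_\theta,q_\theta)=1$ implies that $w_\theta$ is not a proper power.

For a position $e$ of $w_\theta$, let $(\rho_e,V_e)$ be a copy of the representation with character $\chi_e=\chi_\theta$. For $S\subset E$, put $V_S=\bigotimes_{e\in S}V_e$, with the diagonal action $\rho_S$. We use the identity
\begin{equation}\label{shift}
\tr(B_1\cdots B_m)=\tr\bigl((B_1\otimes\dots\otimes B_m)\tau\bigr),
\end{equation}
where $\tau$ moves each tensor factor one place to the left, cyclically.

\begin{proposition}\label{first}
We have
\[
|\Phi(\boldsymbol\chi)|\le\frac1{d_0}\,\E\Bigl[\chi_0(\sigma)^2\prod_{e\in E_b}\chi_e(\sigma)\Bigr].
\]
\end{proposition}

\begin{proof}
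Write each cyclic word as a product of blocks $ba^i$, and apply \eqref{shift} to the blocks. This gives
\[
\prod_\theta\chi_\theta(w_\theta(a,b))=\tr\bigl(\rho_{E_b}(b)\,W(a)\bigr),
\]
where $W(a)$ is an orthogonal operator on $V_{E_b}$ depending only on $a$.

Give $\End(V_0)$ the Hilbert--Schmidt inner product. Let $\Ad(b)$ be conjugation by $\rho_0(b)$, and let $T(a)$ be the positive rank one operator $X\mapsto\langle X,\rho_0(a)\rangle\rho_0(a)$. Then $\chi_0([a,b])=\tr(\Ad(b)T(a))$, and Schur orthogonality gives $\E\,T(a)=d_0^{-1}I$. Hence $\Phi=\tr(PM)$, where
\[
P=\E[\Ad(b)\otimes\rho_{E_b}(b)],\qquad M=\E[T(a)\otimes W(a)].
\]
For unit vectors $u,v$, the Cauchy--Schwarz inequality gives
\[
|\langle Mu,v\rangle|\le\E\bigl[\|(T(a)^{1/2}\otimes I)u\|\,\|(T(a)^{1/2}\otimes I)v\|\bigr]\le d_0^{-1}.
\]
Finally, $P$ is the orthogonal projection onto the invariant vectors, and its rank is the expectation in the statement.
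\end{proof}

\begin{proposition}\label{second}
Let $d=\max_\theta\chi_\theta(1)$, and suppose $d>1$. Let $R\ge1$ bound $\E\prod_{e\in E_z}|\chi_e(\sigma)|$ for both $z=a$ and $z=b$. Then
\[
|\Phi(\boldsymbol\chi)|\le2d_0^{16}R^3d^{-1/(2J^2)}.
\]
\end{proposition}

\begin{proof}
Expanding in matrix entries writes $\chi_0([a,b])$ as a sum of $d_0^4$ products $h_a(a)h_b(b)$, where $h_a,h_b$ are matrix entries of $\rho_0\otimes\rho_0$. By \eqref{shift}, $\Phi$ is a sum of $d_0^4$ terms $\tr(\tau M)$. Here $\tau$ acts on $V_E$ by moving the factor at $e$ to $e-1$, and
\[
M=M_a\otimes M_b,\qquad M_z=\E[h_z(\sigma)\rho_{E_z}(\sigma)].
\]
Fix one term. Each $M_z$ has norm at most $1$ and commutes with every equivariant operator on $V_{E_z}$.

Let $P_z$ project $V_{E_z}$ onto its isotypic components for the irreducible constituents of $\rho_0\otimes\rho_0$. Schur orthogonality gives $M_z=M_zP_z$. An irreducible character $\psi$ has multiplicity at most $\psi(1)R$ in $V_{E_z}$. Summing over the constituents,
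\[
\rank P_z\le R\sum_\psi\psi(1)^2\le K,\qquad K:=d_0^4R.
\]
So $\tau M$ has rank at most $K^2$. We bound its eigenvalues by bounding its $J$th power,
\[
(\tau M)^J=\tau^JM^{(J-1)}\cdots M^{(0)},\qquad M^{(j)}=\tau^{-j}M\tau^j.
\]

Choose $e_0$ with $\dim V_{e_0}=d$. Let $B_j$ be the set of $e$ for which $e-j$ and $e_0-j$ carry the same letter, and let $S_j=B_0\cap\dots\cap B_j$. Then $S_{J-1}=\{e_0\}$. We extend operators on $V_S$ to larger tensor products by the identity, but always compute their ranks on $V_S$. Conjugating $P_a$ or $P_b$ gives an equivariant orthogonal projection $P_j$ on $V_{B_j}$, of rank at most $K$, with $M^{(j)}=M^{(j)}P_j$. Moreover, $M^{(j)}$ commutes with every equivariant operator on $V_S$ when $S\subset B_j$.

Put $\eta=Kd^{-1/J}$. We define equivariant orthogonal projections $Q_j$ on $V_{S_j}$, starting with $Q_0=P_0$. Given $Q_{j-1}$, let $\Lambda_j$ be its partial trace over the factors in $S_{j-1}\setminus S_j$. This is a positive semidefinite equivariant operator on $V_{S_j}$ with trace $\rank Q_{j-1}$. Let $Q_j$ be its spectral projection for the eigenvalues greater than $\eta$. Then $\rank Q_j\le\eta^{-1}\rank Q_{j-1}$, so
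\[
\rank Q_{J-1}\le K\eta^{-(J-1)}\le d^{(J-1)/J}<d.
\]
Since $V_{e_0}$ is irreducible, $Q_{J-1}=0$.

We claim that
\begin{equation}\label{overlap}
\|P_j(1-Q_j)Q_{j-1}\|^2\le K\eta.
\end{equation}
(Estimates of this kind are known in quantum information theory as monogamy of entanglement.) Write $V_{S_{j-1}\cup B_j}=X\otimes Y\otimes Z$, with $Y=V_{S_j}$, $X\otimes Y=V_{S_{j-1}}$ and $Y\otimes Z=V_{B_j}$. On this space, the squared Hilbert--Schmidt norm of the operator in \eqref{overlap} is
\[
\tr\bigl(P_j(1-Q_j)Q_{j-1}(1-Q_j)\bigr)=\tr_Y\bigl((\tr_ZP_j)(1-Q_j)\Lambda_j(1-Q_j)\bigr)\le\eta\rank P_j.
\]
This proves the claim.

Let $T_j=M^{(j)}\cdots M^{(0)}$. We have $(1-Q_0)T_0=0$, and
\[
(1-Q_j)T_j=M^{(j)}P_j(1-Q_j)\bigl(Q_{j-1}T_{j-1}+(1-Q_{j-1})T_{j-1}\bigr).
\]
By \eqref{overlap} and induction, $\|(1-Q_j)T_j\|\le j\sqrt{K\eta}$. Taking $j=J-1$ gives
\[
\|(\tau M)^J\|\le JKd^{-1/(2J)}.
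\]
Every eigenvalue of $\tau M$ therefore has modulus at most $2Kd^{-1/(2J^2)}$. At most $K^2$ eigenvalues, counted with multiplicity, are nonzero. Summing the $d_0^4$ terms completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

The assertion about $s(\nu)=0$ follows from \eqref{sign}. For small $c$, the hypothesis makes $n$ and $n/f$ large enough for (F4) and the preceding lemmas.

Consider first the terms of the sum in \eqref{fourier} in which every character is trivial or the sign. Their total is $2^{r+1}$ times the probability that $[a,b]$ and all the $w_\theta(a,b)$ have the prescribed signs. By \eqref{sign}, this probability is $s(\nu)/4$. These terms give the main term $2^{r-1}s(\nu)$.

In any other nonzero term, every $\chi_\theta$ has thickness at most $\ell$, by Lemma \ref{characters}(3). Let $D$ be the largest degree in $\boldsymbol\chi$, and let $t\ge1$ be the least integer with $D\le n^t$. Since $D\ge n-1$, we have $D\ge n^{t/2}$. By Lemmas \ref{characters} and \ref{moments}, there is an absolute $C_1\ge1$ such that, with $B=(2\ell)^{C_1H^8}$, each of the following is at most $B^t$:
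\begin{enumerate}
\item the number of tuples with this value of $t$;
\item the product $\prod_\theta|\chi_\theta(\nu_\theta)|$;
\item the expectations appearing in Propositions \ref{first} and \ref{second}.
\end{enumerate}

Put $\epsilon=1/(64J^2)$, a constant multiple of $H^{-4}$. If $d_0\le D^\epsilon$, then $d=D$, and Proposition \ref{second} gives
\[
|\chi_0(\mu)\Phi(\boldsymbol\chi)|\le2B^{3t}D^{17\epsilon-32\epsilon}\le2B^{3t}n^{-\epsilon t}.
\]
If $d_0>D^\epsilon$, then $d_0\ge n^{\epsilon t/2}$, and Proposition \ref{first} and (F4) give
\[
|\chi_0(\mu)\Phi(\boldsymbol\chi)|\le B^t\,d_0^{-\frac{\log(n/f)}{4\log n}}\le B^t(f/n)^{\epsilon t/8}.
\]
For small enough $c$, the hypothesis implies $B^5\le(n/f)^{\epsilon/16}$. So the absolute values of the terms with a given $t$ sum to at most
\begin{equation}\label{tail}
2\bigl(B^5(f/n)^{\epsilon/8}\bigr)^t\le2(f/n)^{\epsilon t/16}.
\end{equation}
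As $(f/n)^{\epsilon/16}\le B^{-5}\le\frac12$, the sum over $t\ge1$ is at most $4(f/n)^{\epsilon/16}$. \qed

\subsection{Proof of Theorem \ref{asymptotic}}

Apply Theorem \ref{general} with $n=2g-1$, with $f=\ell=1$, and with all classes equal to the class of $n$-cycles. Since $n$ is odd and the original set $\Theta$ contains the horizontal and the vertical, $s(\nu)=1$. All weights equal $1$ by Lemma \ref{rigid}. After decreasing $c$, this gives the first assertion.

Now fix $\Theta$. By \eqref{tail}, there is $t_0$ such that the terms with $t>t_0$ contribute $O(1/n)$ to the sum in \eqref{fourier}. In the other nonzero terms every character has thickness one. By Lemma \ref{characters}(1), each is an exterior power of the standard representation, of order at most $3t_0^2$, possibly multiplied by the sign. There are finitely many such families of tuples, and their values at an $n$-cycle are $\pm1$. It suffices to show that $\Phi=O(1/n)$ for each family not consisting only of linear characters. We know from \eqref{tail} that $\Phi\to0$ along odd $n$, so it is enough to show that $\Phi$ is a rational function of $n$ for large $n$.

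We use the argument of Nica \cite{N}. By Newton's identities, the character of a fixed exterior power at $\sigma$ is a fixed polynomial in the numbers of fixed points of powers of $\sigma$. Expand a product of fixed point counts of words according to the pattern of coincidences among the trajectories. There are finitely many patterns. A pattern with $v$ distinct points, which prescribes $i$ values of $a$ and $j$ values of $b$, contributes $(n)_v/((n)_i(n)_j)$, where $(n)_i$ is the falling factorial. If a nontrivial product of $\sgn a$ and $\sgn b$ is present, the contribution is instead zero for large $n$, because at least two values of each permutation remain free. In both cases $\Phi$ is rational for large $n$. \qed

\begin{remark}
The error in Theorem \ref{general} tends to zero, for fixed $\Theta$ and $\ell$, whenever $f=o(n)$. This range cannot be enlarged. Take one direction, let $\nu_\theta$ be the class of $n$-cycles, and let $\mu$ be the class of an $(n-f)$-cycle, with $n-f\ge3$ odd. By (F1), $\mathcal N(\mu,\nu)=2|\mu|/(n-f+1)$. This is asymptotic to the main term $2|\mu|/n$ exactly when $f=o(n)$.
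\end{remark}

\end{document}
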